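\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\,|\,U}
\newcommand{\V}{\,|\,V}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mw}{\overline{M}{}^{!}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bl}{b_\ell}
\newcommand{\dl}{d_\ell}

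\begin{document}

\title[Stabilization for powers of the partition function]{The $\ell$-adic stabilization index for powers of the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belmont, Lee, Musat, and Trebat-Leder attached descending chains of $\Z/\ell^m\Z$-modules to the $r$-colored partition function, and bounded the index $\bl(r,m)$ at which they stabilize. Their bound involves an integer $\dl(r)$ which they conjectured to be zero. We show that, outside one congruence class of pairs $(r,\ell)$, this integer vanishes exactly when $\ell$ is an ordinary prime for certain cusp forms whose weight depends only on $r$. The conjecture is true for $r=1,3,5,7,11$ and false for infinitely many $r$. At the ordinary primes we replace the bound by an equality: $\bl(r,m)=m$ for even $r$, and $\bl(r,m)=2m-1$ for odd $r$ once $\ell$ is large in terms of $r$ and $m$. The lower bounds require no ordinarity hypothesis.
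\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $r$, let $p_r(n)$ count the partitions of $n$ in which each part carries one of $r$ colors, and put $p_r(x)=0$ if $x$ is not a nonnegative integer. With $q=e^{2\pi iz}$ and $\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n)$, we have
\[
\eta(z)^{-r}=\sum_{n\ge0}p_r(n)q^{n-\frac r{24}}.
\]
For $\ell=5,7,11$, Ramanujan's congruences say that $p_1(n)$ tends $\ell$-adically to $0$ as $24n$ tends to $1$. Folsom, Kent, and Ono \cite{FKO} found a substitute which is valid for every prime $\ell\ge5$. Modulo $\ell^m$, the generating functions on the progressions $24n\equiv1\pmod{\ell^b}$ eventually obey a linear recurrence in $b$ whose length does not depend on $m$. Boylan and Webb \cite{BW} proved, under a condition on $\ell$, that this happens from $b=2m-1$ onward, and found this value to be exact in the cases with $\ell\ge29$ that they computed. Belmont, Lee, Musat, and Trebat-Leder \cite{BLMT} carried the theory over to $p_r$. For primes $\ell\le13$, congruences for $p_r$ modulo powers of $\ell$ go back to Atkin \cite{Atkin} and Gordon \cite{Gordon}.

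Our aim is to find the exact point at which the recurrence for $p_r$ begins.

\subsection{The stabilization index}
Let $\ell\ge5$ be prime, define $\bigl(\sum c(n)q^{n/24}\bigr)\U:=\sum c(\ell n)q^{n/24}$, and put
\[
P_\ell(r,b;z):=\eta^{-r}\U^b=\sum_{n\in\Z}p_r\left(\frac{\ell^bn+r}{24}\right)q^{\frac n{24}}.
\]
Let $\Lambda_\ell(r,b,m)$ be the $\Z/\ell^m\Z$-span of the reductions of $P_\ell(r,b+2i;z)$ for $i\ge0$. Up to the invertible factor $\eta(\ell z)^r$ or $\eta(z)^r$, these are the odd and even modules of \cite{BLMT}. The \emph{stabilization index} $\bl(r,m)$ is the least $b\ge0$ with $\Lambda_\ell(r,b,m)=\Lambda_\ell(r,b+2,m)$. Applying $U$ shows that this equality persists for all larger $b$. Thus $b\ge\bl(r,m)$ if and only if there are integers $c_1,\dots,c_s$ such that, for all $n$,
\begin{equation}\label{rec}
p_r\left(\frac{\ell^bn+r}{24}\right)\equiv\sum_{i=1}^sc_i\,p_r\left(\frac{\ell^{b+2i}n+r}{24}\right)\pmod{\ell^m}.
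\end{equation}

For $\ell\ge r+5$, Theorem 1.1 of \cite{BLMT} bounds the rank of the stable modules by an explicit number $R_\ell(r)$, and gives the estimates $\bl(r,1)\le2\dl(r)+1$ and
\begin{equation}\label{old}
\bl(r,m)\le2(\dl(r)+1)+2(\dl'(r)+1)(m-1).
\end{equation}
In our normalization, $\dl(r)$ is the least $t\ge0$ such that $(\eta^{-r}f)\U^{2t+1}$ is periodic under $U^2$ for every $f\in\Mb_{\ell-1}$. Here $\Mb_w$ denotes the space of level one modular forms of weight $w$ modulo $\ell$. The integer $\dl'(r)\ge0$ is an analogue for the even modules.

The strongest general result known to us is due to Wang \cite{Wang}, who treats weakly holomorphic forms with eta-quotient multipliers. For every $\ell\ge5$, his Theorem C gives $\bl(r,m)\le\beta+(\delta+1)m$, where $\beta$ is explicit and $\delta$ is the nilpotency index of $U$ on the non-ordinary part of two spaces of cusp forms modulo $\ell$. He also gives a sufficient condition for this rate to be attained, and applies it to $p_1$ with $\ell\le13$. Like $\dl(r)$ and $\dl'(r)$, the index $\delta$ is defined through spaces whose dimensions grow with $\ell$.

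Our results are stated in terms of spaces of fixed weight. For $1\le a\le24$, put $\Sb_w(a):=\eta^a\Mb_{w-a/2}$, and read $a$ modulo $24$. We call $\ell$ \emph{$r$-ordinary} if
\begin{itemize}
\item $r$ is even and $U$ is injective on both $\Sb_{r/2+4}(-r)$ and $\Sb_{r/2+4}(-r\ell)$, or
\item $r$ is odd and $U^2$ is injective on $\Sb_{r/2+3}(-r)$.
\end{itemize}
On these spaces $U$ and $U^2$ are the reductions of the Hecke operators $T(\ell)$ and $T(\ell^2)$. We work in the range
\begin{equation}\label{range}
\ell\ge\frac r2+6\ \text{ if $r$ is even},\qquad \ell\ge r+5\ \text{ if $r$ is odd},
\end{equation}
which contains that of \cite{BLMT}. The next two theorems are our main results.

\begin{theorem}\label{even}
Let $r\ge2$ be even, let $\ell\ge\frac r2+6$ be prime, and let $m\ge1$.
\begin{enumerate}
\item We have $\bl(r,m)\ge m$.
\item If $\ell$ is $r$-ordinary, then $\bl(r,m)=m$.
\item If $r\in\{2,4,6,10\}$ and $\ell$ is not $r$-ordinary, then $\bl(r,m)=2\dl(r)\,m$.
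\end{enumerate}
\end{theorem}

\begin{theorem}\label{odd}
Let $r\ge1$ be odd, let $\ell\ge r+5$ be prime, and let $m\ge1$.
\begin{enumerate}
\item We have $\bl(r,m)\le2(\dl(r)+1)m-1$. If $\ell\ge r+12$, then $\bl(r,m)\ge m$.
\item There is a constant $\ell_0(r,m)$ such that $\bl(r,m)\ge2m-1$ whenever $\ell>\ell_0(r,m)$. If such an $\ell$ is $r$-ordinary, then $\bl(r,m)=2m-1$.
\item If $\ell>\ell_0(r,2)$ is $r$-ordinary and $U^2$ is also injective on $\Sb_{r/2+4}(r)$, then $\bl(r,m)=2m-1$ for every $m$.
\end{enumerate}
\end{theorem}

\begin{remarks}\hspace{0pt}
\begin{enumerate}
\item The right side of \eqref{old} is never less than $2m$, which is twice the true value in Theorem \ref{even}(2).
\item The upper bounds are close to earlier work. For even $r$ they follow from \cite{Wang} once $\delta$ is known, and for odd $r$ the bound extends that of \cite{BW} and sharpens the constant term in that of \cite{Wang}. The main contributions here are the lower bounds and the reduction to fixed weight.
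\item We do not give a value for $\ell_0(r,m)$. Without the hypotheses of Theorem \ref{odd}(3), we do not know whether it can be chosen independently of $m$. We do not change the rank bound $R_\ell(r)$.
\end{enumerate}
\end{remarks}

\subsection{The vanishing of $\dl(r)$}
The authors of \cite{BLMT} leave open the problem of deciding when $\dl(r)=0$, and in their Section 5 they conjecture that this holds for all $\ell\ge r+5$. We disprove the conjecture, and solve the problem apart from one congruence class.

\begin{theorem}\label{dthm}
Suppose that $r\ge1$ and the prime $\ell$ satisfy \eqref{range}.
\begin{enumerate}
\item If $\ell$ is $r$-ordinary, then $\dl(r)=0$. The converse holds, except possibly when $r\equiv20\pmod{24}$ and $\ell\equiv2\pmod3$.
\item If $r\in\{1,3,5,7,11\}$, then $\ell$ is $r$-ordinary.
\item We have $\dl(r)>0$ if $r\equiv2,6,10\pmod{24}$ and $\ell\equiv3\pmod4$, or if $r\equiv4\pmod{24}$ and $\ell\equiv2\pmod3$. For $r\in\{2,4,6,10\}$, every other $\ell$ is $r$-ordinary.
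\end{enumerate}
\end{theorem}

In particular, for five odd values of $r$ no hypothesis on $\ell$ remains.

\begin{corollary}\label{cor}
Let $r\in\{1,3,5,7,11\}$ and $m\ge1$. Then $\bl(r,m)\le2m-1$ for every prime $\ell\ge r+5$, with equality for all but finitely many $\ell$.
\end{corollary}

\subsection{Examples}

\begin{example}
Take $r=2$ and $\ell=7$. The spaces $W_0$ and $W_1$ of Section \ref{S4} are $0$ and $\F_7\,\eta^{10}$. Since $p_2(3)=10$, we get
\[
P_7(2,1;z)\equiv3\eta(z)^{10}\pmod7,\qquad P_7(2,2;z)\equiv0\pmod7.
\]
Hence $\dl(r)=1$ in this case, and Theorem \ref{even}(3) gives $b_7(2,m)=2m$.
\end{example}

\begin{example}
Every prime $\ell\ge13$ with $\ell\equiv1\pmod4$ has $\bl(2,m)=m$. For $\ell=17$ we have $R_{17}(2)=1$, so for each $b\ge1$ there is an integer $C_b$ such that, for all $n$,
\[
p_2\left(\frac{17^bn+2}{24}\right)\equiv C_b\,p_2\left(\frac{17^{b+2}n+2}{24}\right)\pmod{17^b}.
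\]
No relation \eqref{rec} with this left side holds modulo $17^{b+1}$, whatever its length.
\end{example}

\begin{example}
For $r=9$ the space $\Sb_{r/2+3}(-r)$ is spanned by $\eta^{15}$. For a prime $\ell\ge17$, we therefore have $\dl(9)=0$ if and only if $\ell$ does not divide the coefficient of $q^{15\ell^2/24}$ in $\eta^{15}$.
\end{example}

\subsection{Outline}
Section \ref{S2} uses theta cycles to compare the kernels of $U$ in two different weights. Section \ref{S3} bounds the weight of $f\U$ modulo $\ell^m$ and computes its main term modulo $\ell^2$. Section \ref{S4} expresses $\bl(r,m)$ through the non-periodic part of $\eta^{-r}$ and identifies $\dl(r)$. The lower bounds are proved in Section \ref{S5}. There we show that an unexpected factor of $\ell$, at any stage, forces the non-periodic part to be the derivative modulo $\ell$ of a form of weight $-\frac r2-2$, and we rule this out. Section \ref{S6} assembles the proofs of the theorems.

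\section{Modular forms modulo $\ell$ with the eta multiplier}\label{S2}

\subsection{Basic definitions}
Throughout, $\ell\ge5$ is prime. For $a\in\Z$, let $\cF(a):=q^{a/24}\Z_\ell[[q]][q^{-1}]$. The \emph{order} of a series is its least exponent, and its \emph{principal part} is the sum of its terms with negative exponent. A series is \emph{holomorphic} if its principal part is zero. We write $\CT$ for the constant term, and a bar for reduction modulo $\ell$.

Put $(f\V)(z):=f(\ell z)$ and $\theta:=q\frac d{dq}$. Both $U$ and $V$ map $\cF(a)$ to $\cF(a\ell)$, and
\begin{equation}\label{adj}
\bigl(f\cdot(g\V)\bigr)\U=(f\U)\,g,\qquad \CT\bigl((f\U)\,g\bigr)=\CT\bigl(f\cdot(g\V)\bigr).
\end{equation}
For series modulo $\ell$ we also have
\begin{equation}\label{modl}
f\V=f^\ell,\qquad(\theta f)\U=0,\qquad(f\U)^\ell=f-\theta^{\ell-1}f.
\end{equation}

For even $w$, let $M^!_w$ be the $\Z_\ell$-span of the weakly holomorphic modular forms of weight $w$ on $\mathrm{SL}_2(\Z)$ with integer coefficients. For $w\in\frac a2+2\Z$, put
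\[
M^!_w(a):=\eta^aM^!_{w-a/2}\subset\cF(a).
\]
This depends only on $a$ modulo $24$, and we omit $a$ when it is clear from the context. Let $M_w(a)$ and $S_w(a)$ be the submodules of elements of nonnegative and of positive order. Congruences between weights modulo $\ell$ are read in $\Z_{(\ell)}$, and $w\equiv w'\pmod{\ell-1}$ means $w-w'\in(\ell-1)\Z$.

There is a number $\rho\in\frac a{24}+\Z$ such that $M^!_w(a)$ has a basis consisting of one series of each order $\rho,\rho-1,\dots$, and $M^!_{2-w}(-a)$ has a basis consisting of one series of each order $-\rho-1,-\rho-2,\dots$. These series have integer coefficients and leading coefficient $1$, and do not depend on $\ell$. For $a=0$ see \cite{DJ}; the general case follows on multiplying by $\eta^{\pm a}$. In particular $M^!_w(a)\cap\ell\cF(a)=\ell M^!_w(a)$, and a holomorphic element of $\Mw_w(a)$ lies in $\Mb_w(a)$, which is zero if $w<0$. We will make constant use of the following standard duality.

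\begin{lemma}\label{dual}
Let $f\in\cF(a)$, $m\ge1$, and $t\in\mathbb R\cup\{\infty\}$. The following are equivalent.
\begin{enumerate}
\item Some element of $M^!_w(a)$ agrees with $f$ modulo $\ell^m$ at all exponents less than $t$.
\item We have $\CT(fh)\equiv0\pmod{\ell^m}$ for all $h\in M^!_{2-w}(-a)$ of order greater than $-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of $M_2^!$ have constant term zero, so (1) implies (2). For the converse, we may subtract an element of $M^!_w(a)$ and assume that $f$ has order greater than $\rho$. Pairing with the basis elements of order $-\rho-i$ for $i=1,2,\dots$ then shows that the coefficient of $q^{\rho+i}$ in $f$ is divisible by $\ell^m$ as long as $\rho+i<t$.
\end{proof}

\subsection{Filtrations}
Write $A:=E_{\ell-1}$. We recall from \cite{SerreZeta,SD} that $A\equiv1$ and $E_{\ell+1}\equiv E_2\pmod\ell$, and that the algebra of level one forms modulo $\ell$ is $\F_\ell[E_4,E_6]/(A-1)$. As a polynomial in $E_4$ and $E_6$ over $\F_\ell$, the form $A$ is squarefree, and is prime to $E_{\ell+1}$ and to $\Delta=\eta^{24}$.

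It follows that $\Mw_w\subset\Mw_{w+\ell-1}$, and that a nonzero form $f$ modulo $\ell$ determines its weight modulo $\ell-1$. Its least weight is the \emph{filtration} $\omega(f)$, and we put $\omega(0)=-\infty$. If $f\in\Mw_w(a)$, then $f\U$ is a form of weight congruent to $\ell w$ modulo $\ell-1$. To see this, choose the representative $a$ so that $f_0=\eta^{-a\ell^2}f$ is holomorphic, and note that $f\U=\eta^{a\ell}(f_0\U)$.

For $f\in\Mw_w(a)$, let $[f]$ be its class in $\gr_w(a):=\Mw_w(a)/\Mw_{w-\ell+1}(a)$. The direct sum of these spaces is a graded ring. By the properties of $A$, it has no nonzero homogeneous nilpotents, and $\cE:=[E_2]\in\gr_{\ell+1}(0)$ is a unit. For homogeneous elements, we write $x\sim y$ if $x=c\,\cE^ny$ with $c\in\F_\ell^\times$ and $n\in\Z$.

\begin{lemma}\label{filt}
Let $f\in\Mw_w(a)$.
\begin{enumerate}
\item We have $\omega(f^\ell)=\ell\omega(f)$ and $\omega(E_2f)=\omega(f)+\ell+1$. Also $\theta f-\frac w{12}E_2f\in\Mw_{w+2}$, so that $[\theta f]=\frac w{12}\cE[f]$ in weight $w+\ell+1$. In particular, $\omega(\theta f)=\omega(f)+\ell+1$ unless $\omega(f)\equiv0\pmod\ell$.
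\item We have $[f]^{\ell^2}\sim[f]$, and the $\ell$th power map $\gr_w(a)\to\gr_{\ell w}(a\ell)$ is bijective.
\item Suppose that $1\le j\le\ell-1$ and $w+j\equiv1\pmod\ell$, and define $w'$ by $\ell w'=w+(\ell-1)(\ell+1-j)$. Then $\theta^jf\in\Mw_{w+2j}$ and $f\U\in\Mw_{w'}$, and in these weights
\[
[f\U]^\ell\sim[\theta^jf].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the preceding remarks, Ramanujan's formulas for $\theta E_4$ and $\theta E_6$, and the identity $\theta\eta=E_2\eta/24$.

For (2), recall that the zeros of $A$ correspond to supersingular elliptic curves, and that each such curve has a model over $\F_{\ell^2}$ whose Frobenius is $-\ell$ \cite{SerreLetters}. On this model, the $x$-coordinates of the points of order $2$ and $3$ lie in $\F_{\ell^2}$. Its discriminant is therefore both a square and a cube in $\F_{\ell^2}$ \cite[\S5.3]{SerreGal}. Since $A$ is squarefree, we obtain
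\[
[E_4]^{\ell^2}=[E_4][\Delta]^{(\ell^2-1)/3},\qquad[E_6]^{\ell^2}=[E_6][\Delta]^{(\ell^2-1)/2}.
\]
Hence $[f]^{\ell^2}=[\eta]^{2w(\ell^2-1)}[f]$. Next, the expansion $\eta=\sum_{n\ge1}\left(\frac{12}n\right)q^{n^2/24}$ gives
\[
\theta^{(\ell-1)/2}\eta\equiv\pm\eta\pm\eta^{\ell^2}\pmod\ell.
\]
Taking classes in weight $\ell^2/2$ and using (1), we find that $[\eta]^{\ell^2-1}\sim1$. This proves the first claim. It also shows that the $\ell^2$th power map on $\gr_w(a)$ is multiplication by a unit. As the $\ell$th power maps are injective, they are bijective.

For (3), put $\vartheta=\theta-\frac v{12}E_2$ on forms of weight $v$. Define $f_i\in\Mw_{w+2i}$ by $f_0=f$ and $f_{i+1}=\vartheta f_i-\frac{i(w+i-1)}{144}E_4f_{i-1}$. Induction on $j$ gives the familiar identity (see \cite[\S5]{Zagier})
\[
\theta^jf=\sum_{i=0}^j\binom ji(w+i)(w+i+1)\cdots(w+j-1)\left(\frac{E_2}{12}\right)^{j-i}f_i.
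\]
Each term with $i<j$ contains the factor $w+j-1$, so $\theta^jf=f_j\in\Mw_{w+2j}$. By \eqref{modl},
\[
(f\U)^\ell=f-\theta^{\ell-1-j}(\theta^jf).
\]
The right side has weight $\ell w'>w$, so $f\U\in\Mw_{w'}$ by (1). The last $\ell-1-j$ applications of $\theta$ take place in weights congruent to $j+1,\dots,\ell-1$ modulo $\ell$. None of these is zero, and so $[f\U]^\ell\sim[\theta^jf]$.
\end{proof}

The next lemma provides primitives of the smallest weight one could hope for.

\begin{lemma}\label{prim}
If $g\in\Mw_{w+\ell+1}$ and $g\U=0$, then $g=\theta\phi$ for some $\phi\in\Mw_w$.
\end{lemma}

\begin{proof}
The form $\phi=\theta^{\ell-2}g$ satisfies $\theta\phi=g$, and its weight is congruent to $w$ modulo $\ell-1$. If $\omega(\phi)>w$, then $\omega(\phi)\equiv0\pmod\ell$ by Lemma \ref{filt}(1). By Lemma \ref{filt}(2), we can then lower the filtration of $\phi$ by subtracting an $\ell$th power. This does not change $\theta\phi$, and we repeat until $\omega(\phi)\le w$.
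\end{proof}

\subsection{Kernels in complementary weights}
In integral weight, Tate's theory of theta cycles \cite{Joch} matches the forms of weight $w$ killed by $U$ with those of weight $\ell+3-w$. In half-integral weight the relevant operator is $U^2$, and a correction term is needed.

\begin{lemma}\label{half}
Let $w\in\frac12+\Z$ satisfy $\frac52\le w\le\frac\ell2$, and put
\[
w^*=\frac{\ell+5}2-w,\qquad i=\ell+\frac12-w,\qquad j=\frac\ell2+1-w.
\]
Let $f\in\Mb_w(a)$. Suppose that $g\in\Mw_{w+(\ell-1)/2}(a\ell)$ satisfies $g\U=0$ and $[g]=[f\U]$. Then there is $c\in\F_\ell$ such that
\[
h:=\theta^ig-c\,(\theta^jf)^\ell\in\Mw_{w^*}(a\ell).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{filt}(3), the form $\theta^jf$ has weight $\ell+2-w$ and the form $f\U$ has weight $v:=w+\frac{\ell-1}2$, so the hypothesis makes sense. The numbers $v,v+1,\dots,v+i-1$ are congruent to $w-\frac12,\dots,\ell-1$ modulo $\ell$. Hence $[\theta^ig]\sim[g]$, where $\theta^ig$ is taken in weight $v+i(\ell+1)=\ell(\ell+2-w)$. Lemma \ref{filt} now gives
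\[
[\theta^ig]^\ell\sim[f\U]^\ell\sim[\theta^jf]\sim[\theta^jf]^{\ell^2}.
\]
The two ends have the same weight, so $[\theta^ig]=c[\theta^jf]^\ell$ for some $c\in\F_\ell$. With this choice of $c$ we have $\omega(h)<\ell(\ell+2-w)$. We may assume that $h\ne0$.

If $\omega(h)\equiv0\pmod\ell$, then
\[
\omega(h)\le\ell(\ell+2-w)-\ell(\ell-1)=\ell(3-w)\le w^*.
\]
Otherwise $\omega(h)=\omega(\theta^{i+1}g)-\ell-1$. We have $i+1\le\ell-1$ and $v+i+1\equiv1\pmod\ell$. Since $g\U=0$, Lemma \ref{filt}(3) shows that
\[
\omega(\theta^{i+1}g)\le v+2(i+1)-(\ell-1)=w^*+\ell+1.
\]
In both cases $\omega(h)\le w^*$.
\end{proof}

\begin{proposition}\label{kernels}\hspace{0pt}
\begin{enumerate}
\item If $w\in\Z$ and $4\le w\le\ell-1$, then the kernels of $U$ on $\Mb_w(a)$ and on $\Mb_{\ell+3-w}(a)$ have the same dimension.
\item If $w\in\frac12+\Z$ and $\frac52\le w\le\frac\ell2$, then the kernels of $U^2$ on $\Mb_w(a)$ and on $\Mb_{(\ell+5)/2-w}(a\ell)$ have the same dimension.
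\end{enumerate}
\end{proposition}

All of these kernels consist of cusp forms, because $U$ preserves constant terms.

\begin{proof}
Both statements are symmetric in the two spaces, so one inequality is enough. For (1), let $j=\ell+1-w$. If $f\U=0$, then $\theta^jf$ has weight $w+2j-(\ell-1)=\ell+3-w$ by Lemma \ref{filt}(3). It is killed by $U$, and it determines $f=\theta^{\ell-1}f$.

For (2), we use the notation of Lemma \ref{half}. We first check that $U$ is injective on $\Mb_w(a)$. If $f\U=0$, then $\theta^jf\in\Mb_{3-w}(a)$ by Lemma \ref{filt}(3). This space is zero or is spanned by $\eta$, and $\eta\U\ne0$. Hence $\theta^jf=0$, and so $f=0$.

Now let $N$ and $N^*$ be the two kernels. For $f\in N$, Lemma \ref{half} with $g=f\U$ gives a holomorphic form $h$ with $h\U=-c\,\theta^jf$. Thus $h\in N^*$, and $f\U=\theta^{\ell-1}g=\theta^{w-3/2}h$. We conclude that $N\U\subset\theta^{w-3/2}N^*$, and so $\dim N\le\dim N^*$.
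\end{proof}

\section{The action of $U$ modulo $\ell^m$}\label{S3}

The weight estimates in this section are of a kind familiar from the theory of overconvergent forms \cite{Katz,Wan}; a geometric treatment for eta multipliers is given in \cite{Wang}. We also need an explicit formula modulo $\ell^2$, so we derive everything directly from Lemma \ref{dual}.

As in \cite{BLMT}, the notation $f\in^mS$ means that $f$ is congruent modulo $\ell^m$ to an element of $S$. Since $A\equiv1\pmod\ell$, the binomial series defines $A^s$ for all $s\in\Z_\ell$. For $k\in\frac12\Z$, put
\[
\cP_k(w):=A^{(k-w)/(\ell-1)}M^!_w.
\]
The reduction of this module is $\Mw_w$, and
\[
\cP_k(w)\subset\cP_k(w+\ell-1),\qquad\cP_k(w)\,\cP_{k'}(w')\subset\cP_{k+k'}(w+w').
\]
An element of $\cP_k(w)$ which vanishes modulo $\ell$ lies in $\ell\cP_k(w)$. Consequently, if $\lambda$ is a positive multiple of $\ell-1$ and $f\in^{s+1}\cP_k(w+s\lambda)$ for $0\le s<m$, then
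\begin{equation}\label{expand}
f\equiv\sum_{s=0}^{m-1}\ell^sf_s\pmod{\ell^m}\qquad\text{with }f_s\in\cP_k(w+s\lambda).
\end{equation}

\begin{lemma}\label{Vlem}
If $h\in\cP_k(w)$, then $h\V\in^m\cP_k(\ell w+(m-1)(\ell^2-1))$ for all $m\ge1$. If $h\in M^!_w$, then $h\V\in^2\cP_w(\ell w+\ell-1)$.
\end{lemma}

\begin{proof}
Let $g$ be one of $E_4,E_6,\Delta,A$, and let $v$ be its weight. We claim that
\begin{equation}\label{Vgen}
g\V\in^m\cP_v(\ell v+(2m-3)(\ell-1))\qquad(m\ge2).
\end{equation}
Put $i=2m-3$, and let $f\in M^!_{2-\ell v-i(\ell-1)}$ have integer coefficients. By Lemma \ref{dual}, it is enough to show that $\ell^m$ divides $\CT((g\V)A^{v+i}f)$. With $B=\ell^{\ell-1}A\V$, the form $(g\V)A^{v+i}f$ is an integral combination of the forms
\[
H_t=(g\V)\,B^t(A-B)^{v+i-t}f\qquad(0\le t\le v+i),
\]
which have weight $2$ on $\Gamma_0(\ell)$. The valuation of $\CT(H_t)$ is visibly at least $(\ell-1)t$. On the other hand,
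\[
z^{-2}H_t(-1/z)=\ell^{-v}g(z/\ell)A(z/\ell)^t\bigl(A(z)-A(z/\ell)\bigr)^{v+i-t}f(z)
\]
has coefficients of valuation at least $i-t$. The trace of $H_t$ to level one has no constant term, so $\CT(H_t)$ is $-\ell$ times the constant term of this series. The valuation of $\CT(H_t)$ is therefore at least
\[
\max\{(\ell-1)t,\ i+1-t\}\ge\frac{\ell-1}\ell(i+1)>m-1.
\]
This proves \eqref{Vgen}.

Let $\cR_k(w)$ be the set of $f$ with $f\in^m\cP_k(w+(m-1)(\ell^2-1))$ for all $m\ge1$. By \eqref{expand}, we have $\cR_k(w)\cR_{k'}(w')\subset\cR_{k+k'}(w+w')$. In particular, if $u\in\cR_0(0)$ and $u\equiv1\pmod\ell$, then $u^s\in\cR_0(0)$ for all $s\in\Z_\ell$. From \eqref{Vgen} and the congruence $g\V\equiv g^\ell\pmod\ell$, we get $g\V\in\cR_v(\ell v)$. Moreover,
\[
u_1:=A^{12}\Delta^{-\ell}(\Delta\V)\qquad\text{and}\qquad u_2:=(A\V)/A
\]
are congruent to $1$ modulo $\ell$ and lie in $\cR_0(0)$. For $u_2$, this follows from \eqref{Vgen} and the inequality $\ell+2m-3\le(m-1)(\ell+1)$, valid for $m\ge2$. Hence
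\[
\eta^a\V=\eta^{a\ell}A^{-a/2}u_1^{a/24}\in\cR_{a/2}(a\ell/2),\qquad A^s\V=A^su_2^s\in\cR_{s(\ell-1)}(0).
\]
The first assertion follows, because $M^!_w$ is spanned by monomials in $E_4$, $E_6$, and $\eta^{\pm1}$.

For the second assertion, consider the property that $h\V\equiv h_0+\ell h_1\pmod{\ell^2}$ with $h_0\in\cP_w(\ell w)$ and $h_1\in\cP_w(\ell w+\ell-1)$. By \eqref{Vgen} it holds for $E_4$, $E_6$, and $\Delta$, and the formula for $\eta^a\V$ then gives it for $\eta^{\pm1}$. It is preserved by products, so it holds on all of $M^!_w$.
\end{proof}

Put $\beta:=(u_2-1)/\ell$. By the von Staudt--Clausen theorem, $A\equiv1-2\ell\sum\sigma_{\ell-2}(n)q^n\pmod{\ell^2}$, and so
\begin{equation}\label{beta}
\theta\beta\equiv2\sum_{\ell\nmid n}\sigma_1(n)q^n\equiv-\frac1{12}\bigl(E_2-E_2\V\bigr)\pmod\ell.
\end{equation}
In the next two lemmas we suppose that $w'\equiv\ell w\pmod{\ell-1}$, and we write
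\[
\gamma=\gamma(w,w'):=\frac{\ell(w'-2)-(w-2)}{\ell-1}\in\Z,\qquad c:=\frac{w'-k}{\ell-1}.
\]
Raising $w$ by $\ell-1$ lowers $\gamma$ by $1$, and raising $w'$ by $\ell-1$ raises $\gamma$ by $\ell$.

\begin{lemma}\label{Ulem}
Let $f\in\cP_k(w)$.
\begin{enumerate}
\item If $\gamma\ge(m-1)(\ell+1)$, then $f\U\in^m\cP_k(w')$.
\item If $\gamma\ge1$, then $f\U-c\ell\,(f\beta)\U\in^2\cP_k(w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, we can test both claims by pairing with the series $h=A^ch_0\in\cP_{2-k}(2-w')$, where $h_0\in M^!_{2-w'}$. By \eqref{adj}, $\CT((f\U)h)=\CT(f\cdot(h\V))$. Lemma \ref{Vlem} gives
\[
f\cdot(h\V)\in^m\cP_2\bigl(2-\gamma(\ell-1)+(m-1)(\ell^2-1)\bigr).
\]
Under the hypothesis of (1), this module is contained in $\cP_2(2)=M_2^!$, so the constant term vanishes modulo $\ell^m$.

For (2), we have
\[
h\V=A^cu_2^c\,(h_0\V)\equiv A^c(h_0\V)+c\ell\beta\,(h\V)\pmod{\ell^2}.
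\]
The second assertion of Lemma \ref{Vlem} gives $fA^c(h_0\V)\in^2\cP_2(2-(\gamma-1)(\ell-1))\subset M_2^!$. Hence $\CT((f\U)h)\equiv c\ell\CT(((f\beta)\U)h)\pmod{\ell^2}$, as required.
\end{proof}

Fix $k$, and let $\cL(w)$ be the module of series $f$ such that
\[
f\in^m\cP_k(w+2(m-1)(\ell-1))\qquad\text{for all }m\ge1.
\]
If $f\in\cL(w)$, then $\bar f\in\Mw_w$. If in addition $\bar f=0$, then $f/\ell\in\cL(w+2(\ell-1))$.

\begin{lemma}\label{lattice}
Let $f\in\cL(w)$.
\begin{enumerate}
\item If $\gamma\ge0$, then $f\U\in\cL(w')$.
\item If $\gamma\ge2$ and $\bar f\U=0$, then $g:=(f\U)/\ell$ lies in $\cL(w'+\ell-1)$, and
\[
\bar g-c\,(\bar f\bar\beta)\U\in\Mw_{w'}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $f$ as in \eqref{expand} with $\lambda=2(\ell-1)$, and apply Lemma \ref{Ulem}(1) to $f_s$ modulo $\ell^{m-s}$. We find that $f\U\in^m\cP_k(w'+i(\ell-1))$ provided that
\[
\gamma-2s+\ell i\ge(m-s-1)(\ell+1)\qquad(0\le s<m).
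\]
The case $s=0$ implies the others. For $\gamma\ge0$ we may take $i=2m-2$, which proves (1). For $\gamma\ge1$ and $m\ge2$ we may take $i=2m-3$, which proves the first claim of (2). Finally, write $f\equiv f_0+\ell f_1\pmod{\ell^2}$ as above. If $\gamma\ge2$, then $f_1\U\in^1\cP_k(w')$, and the last claim follows from Lemma \ref{Ulem}(2) applied to $f_0$.
\end{proof}

\section{The periodic part and the integer $\dl(r)$}\label{S4}

From now on we assume \eqref{range} and put $k=-r/2$. For $b\ge0$, define
\[
w_b:=\begin{cases}k+\frac{\ell-1}2&\text{if $r$ and $b$ are odd},\\ k+\ell-1&\text{otherwise},\end{cases}
\qquad W_b:=\Mb_{w_b}(-r\ell^b).
\]
These depend only on the parity of $b$. Whenever a weight is written in terms of $w_b$, the series in question lie in $\cF(-r\ell^b)$ or its reduction. We have $w_{b+1}\equiv\ell w_b\pmod{\ell-1}$, and the numbers $\gamma_b:=\gamma(w_b,w_{b+1})$ satisfy
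\begin{equation}\label{gammas}
\begin{aligned}
&\gamma_0=\gamma_1=\ell-3-\tfrac r2\ge3&&\text{if $r$ is even},\\
&\gamma_0=\tfrac{\ell-r-6}2\ge0,\qquad\gamma_1=\ell-\tfrac{r+5}2\ge3&&\text{if $r$ is odd}.
\end{aligned}
\end{equation}
Thus $U$ maps $\cL(w_b)$ to $\cL(w_{b+1})$, and $W_b$ to $W_{b+1}$. By \eqref{range}, no integer $n\equiv r\pmod 2$ with $-r\le n<0$ is divisible by $\ell$. Hence $f\U$ is holomorphic for every $f\in\cF(-r)$ of order at least $-r/24$.

Let $F\in M^!_k(-r)$ be any form for which $F\U$ is holomorphic, such as $F=\eta^{-r}$. Then $F\in\cL(w_0)$. The holomorphic elements of $\cL(w_0)$ have only finitely many reductions modulo $\ell^m$, so the sequence $F\U^{2n}$ is eventually periodic modulo $\ell^m$. The ordinary projection
\[
eF:=\lim_{n\to\infty}F\U^{2\cdot n!}
\]
therefore exists, and is a holomorphic element of $\cL(w_0)$. Its use in this setting goes back to Calegari's argument in the appendix to \cite{FKO}. We put
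\[
G_b(F):=(F-eF)\U^b\in\cL(w_b),\qquad G_b:=G_b(\eta^{-r}).
\]
The series $G_b(F)$ is holomorphic for $b\ge1$, and it tends to $0$ as $b\to\infty$.

\begin{lemma}\label{index}
The index $\bl(r,m)$ is the least $b$ for which $G_b\equiv0\pmod{\ell^m}$.
\end{lemma}

\begin{proof}
The module $\Lambda_\ell(r,b,m)$ is finite, and $U^2$ maps it onto $\Lambda_\ell(r,b+2,m)$. The two modules are equal if and only if $U^2$ permutes the first one, that is, if and only if $P_\ell(r,b;z)$ is periodic under $U^2$ modulo $\ell^m$. This says that $P_\ell(r,b;z)\equiv(e\eta^{-r})\U^b\pmod{\ell^m}$.
\end{proof}

\begin{proposition}\label{surj}
We have $(\eta^{-r}\Mb_{\ell-1})\U=W_1$. Consequently, $\dl(r)$ is the least $t\ge0$ such that $U^{2t}$ kills every element of $W_1$ that is killed by some power of $U$.
\end{proposition}

\begin{proof}
The space $\eta^{-r}\Mb_{\ell-1}$ consists of the elements of $\Mw_{w_0}$ of order at least $-r/24$, so $U$ maps it into $W_1$. Every linear functional on $W_1$ has the form $f\mapsto\CT(fh)$ with $h\in\overline{\cF}(r\ell)$. Suppose that such a functional vanishes on the image. By \eqref{adj} and Lemma \ref{dual}, there is a form $H\in\Mw_{r/2+3-\ell}(r)$ such that $H-h^\ell$ has order at least $\frac r{24}+1$.

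The form $\theta H=\theta(H-h^\ell)$ has weight $\frac r2+4$, so $\eta^{-r}\theta H$ is a level one cusp form of weight $4$. Hence $\theta H=0$ and $H=(H\U)^\ell$. It follows that $H\U$ has negative filtration. Its weight is congruent to $2-w_1$ modulo $\ell-1$, and $2-w_1+(\ell-1)>0$, so it is a form of weight $2-w_1$. Since $H\U-h$ has positive order, we get
\[
\CT(fh)=\CT\bigl(f\cdot(H\U)\bigr)=0\qquad\text{for all }f\in W_1.
\]
This proves the first statement. The second follows on splitting $W_1$ into the subspaces where $U^2$ is invertible and where it is nilpotent.
\end{proof}

\section{Upper and lower bounds on $\bl(r,m)$}\label{S5}

\subsection{The upper bound for odd $r$}

\begin{proposition}\label{upper}
If $r$ is odd, then $\bl(r,m)\le2(\dl(r)+1)m-1$.
\end{proposition}

\begin{proof}
Write $d=\dl(r)$. Let $g\in\cL(w_1)$ be holomorphic with $g\U^b\to0$. Then $\bar g\in W_1$ is killed by a power of $U$, so $\bar g\U^{2d}=0$ by Proposition \ref{surj}. Thus $(g\U^{2d})/\ell\in\cL(w_1+2(\ell-1))$. Since $\gamma_1\ge2$ and $\gamma_0\ge0$, two applications of Lemma \ref{lattice}(1) show that $(g\U^{2d+2})/\ell$ satisfies the same hypotheses as $g$. Starting from $g=G_1$, we find by induction that $\ell^m$ divides $G_b$ for $b=1+(2d+2)(m-1)+2d$.
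\end{proof}

\subsection{Carrying primitives backward}
For the rest of this section we assume that $r$ is even or that $\ell\ge r+12$. Then $\gamma_b\ge3$ for all $b$, and $w_b-2$ is positive and nonzero modulo $\ell$. By Lemma \ref{filt}(1),
\begin{equation}\label{drop}
\phi\in\Mw_{w_b-2}\ \text{ and }\ \theta\phi\in\Mw_{w_b}\quad\Longrightarrow\quad\phi\in\Mw_{w_b-\ell-1}.
\end{equation}
The weight $w_b-\ell-1$ is negative, and for even $b$ it equals $k-2$. We also note that if $\phi$ is a series modulo $\ell$ with $\phi\U$ holomorphic, then the principal parts of $\phi$ and $\theta\phi$ involve the same exponents.

Primitives under $\theta$ were used by Li \cite{Li} to prove Ramanujan's congruences modulo powers of $5$. We use them to show that congruences fail. The key point is that a primitive of small weight at one stage produces one at the previous stage.

\begin{lemma}\label{back}
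Let $g\in\cL(w_b+\ell-1)$ satisfy $\bar g\U=0$, and put $g':=(g\U)/\ell$. Then $g'\in\cL(w_{b+1}+\ell-1)$. Suppose further that
\[
\bar g'-\theta\phi'\in\Mw_{w_{b+1}}\qquad\text{for some }\phi'\in\Mw_{w_{b+1}-2}.
\]
Then there is $\phi\in\Mw_{w_b-2}$ such that $\theta\phi=\bar g$ and $\phi\U\in\F_\ell\,\phi'$.
\end{lemma}

\begin{proof}
Lemma \ref{lattice}(2) applies with $\gamma=\gamma_b-1\ge2$ and $c\in\{1,\frac12\}$, and gives the first claim. By Lemma \ref{prim}, we have $\bar g=\theta\phi$ for some $\phi\in\Mw_{w_b-2}$. Since $U$ kills $\theta(\phi\bar\beta)$, equations \eqref{beta} and \eqref{adj} give
\[
(\bar g\bar\beta)\U=-(\phi\,\theta\bar\beta)\U=\frac1{12}(\phi E_2)\U-\frac1{12}E_2\cdot(\phi\U).
\]
Here $\phi E_2\in\Mw_{w_b+\ell-1}$, so $(\phi E_2)\U\in\Mw_{w_{b+1}}$ by Lemma \ref{Ulem}(1). Modulo $\Mw_{w_{b+1}}$ we now have two expressions for $\bar g'$, one from Lemma \ref{lattice}(2) and one from the hypothesis:
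\[
-\frac c{12}E_2\cdot(\phi\U)\equiv\bar g'\equiv\frac{w_{b+1}-2}{12}E_2\,\phi'.
\]
Put $\psi=\phi\U+c^{-1}(w_{b+1}-2)\phi'$. Then $E_2\psi\in\Mw_{w_{b+1}}$, so $\omega(\psi)\le w_{b+1}-\ell-1<0$. Hence $\psi^\ell$ has negative filtration and lies in $\Mw_{w_b-2}$. The form $\phi-\psi^\ell$ has the required properties.
\end{proof}

Define a sequence by $g_0:=G_0$ and
\[
g_{b+1}:=\begin{cases}g_b\U&\text{if }\bar g_b\U\ne0,\\ (g_b\U)/\ell&\text{if }\bar g_b\U=0.\end{cases}
\]
In the second case we call $b+1$ a \emph{jump}. By Lemma \ref{lattice} and induction, for all $b\ge0$ we have
\begin{equation}\label{gb}
g_b\in\cL(w_b+\ell-1)\qquad\text{and}\qquad\bar g_b\U\in W_{b+1}.
\end{equation}
Since $G_b\to0$, each $\bar g_b$ is killed by a power of $U$. Let
\[
\cB_b:=\{\theta\phi:\phi\in\Mw_{w_b-2},\ \phi\U\text{ is holomorphic}\}.
\]

\begin{proposition}\label{jumps}
For all $b\ge0$ we have $\bar g_b\notin\cB_b$. If $b=0$ or $b$ is a jump, then $\bar g_b\notin\cB_b+W_b$. The index $\bl(r,m)$ is the $m$th jump.
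\end{proposition}

\begin{proof}
We use induction on $b$. Suppose that $\bar g_0=\theta\phi+f$ with $f\in W_0$ and $\phi$ as in the definition of $\cB_0$. Since $\bar g_0\in\Mw_{w_0}$, we have $\phi\in\Mw_{k-2}$ by \eqref{drop}. The order of $\bar g_0$ is $-r/24$, and hence so is that of $\phi$. Then $\eta^r\phi$ is a nonzero holomorphic form of weight $-2$, which is impossible.

If $b$ is a jump and $\bar g_b\in\cB_b+W_b$, then Lemma \ref{back} gives $\bar g_{b-1}\in\cB_{b-1}$, contrary to the induction hypothesis.

If $b>0$ is not a jump, then $\bar g_b$ is a nonzero element of $W_b$. Were it equal to $\theta\phi$ with $\phi$ as in the definition of $\cB_b$, the form $\phi$ would be holomorphic, and of negative weight by \eqref{drop}. This would give $\bar g_b=0$.

In particular, $\bar g_b$ is never zero. The exact power of $\ell$ dividing $G_b$ therefore has exponent equal to the number of jumps up to $b$, and the last statement follows from Lemma \ref{index}.
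\end{proof}

\subsection{The lower bound for odd $r$}
Now let $r$ be odd, with $\ell\ge r+12$. We must show that $U^2$, rather than $U$, gains at most one factor of $\ell$. Put
\[
D:=\dim\Sb_{r/2+4}(r),\qquad D':=\dim\Sb_{r/2+3}(-r).
\]
These do not depend on $\ell$. Let $K$ be the space of reductions of those $g\in\cL(w_0)$ for which $g\U$ is holomorphic and
\[
g\U\equiv0\pmod\ell,\qquad g\U^2\equiv0\pmod{\ell^2}.
\]
Let
\[
K':=\{\theta\phi:\phi\in\Mw_{k-2}(-r),\ \phi\U\text{ is holomorphic}\}.
\]
Since $k-2<0$, the only holomorphic element of $K'$ is $0$.

\begin{lemma}\label{codim}
The space $K\cap K'$ has codimension at most $D$ in $K$. If $U^2$ is injective on $\Sb_{r/2+4}(r)$, then the only holomorphic element of $K$ is $0$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of $\phi\in\Mw_{k-2}(-r)$ for which $\theta(\phi\U)$ is holomorphic. We claim that $K\subset\theta Y$. Take $g$ as in the definition of $K$, and put $g'=(g\U)/\ell\in\cL(w_1+\ell-1)$. Since $\bar g'\U=0$, Lemma \ref{prim} gives $\bar g'=\theta\phi'$ with $\phi'\in\Mw_{w_1-2}$. Lemma \ref{back} then gives $\bar g=\theta\phi$ with $\theta(\phi\U)\in\F_\ell\,\bar g'$. The series $\bar g'$ is holomorphic, and $\phi$ has weight $k-2$ by \eqref{drop}, so $\phi\in Y$.

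Let $Y'$ consist of the $\phi\in Y$ with $\CT((\phi\U^2)s)=0$ for all $s\in\Sb_{r/2+4}(r)$. It has codimension at most $D$ in $Y$. For $\phi\in Y'$, Lemma \ref{dual} gives a form $\psi\in\Mw_{k-2}(-r)$ with the same principal part as $\phi\U^2$. Then $\phi-\psi^{\ell^2}$ has weight $k-2$. Its image under $U$ is holomorphic, because $\phi\U$ and $(\phi\U^2)^\ell$ have the same principal part. Hence $\theta Y'\subset K'$, and the first statement follows.

For the second statement, let $\phi\in Y$ be such that $\theta\phi$ is holomorphic. The principal part of $\phi$ then involves only exponents $n/24$ with $\ell^2\mid n$. For $s\in\Sb_{r/2+4}(r)$ we get
\[
\CT\bigl((\phi\U^2)(s\U^2)\bigr)=\CT(\phi s)=0.
\]
By Lemma \ref{Ulem}(1), the operator $U^2$ maps $\Sb_{r/2+4}(r)$ to itself, through weight $\frac r2+4+\frac{\ell-1}2$. It is injective by hypothesis, hence surjective. So $\phi\in Y'$, and $\theta\phi$ is a holomorphic element of $K'$.
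\end{proof}

The next step turns a congruence into a relation between two forms of fixed weight. This idea comes from the work of Kiming and Olsson \cite{KO} and of Ahlgren and Boylan \cite{AB} on congruences modulo $\ell$.

\begin{lemma}\label{growth}
Fix $N>0$. If $\ell$ is sufficiently large in terms of $r$ and $N$, then $\overline{G_0(F)}\notin K'$ for every $F\in M^!_k(-r)$ of order at least $-N$ with $\bar F\ne0$.
\end{lemma}

\begin{proof}
We take $\ell>24N$, so that $F\U$ is holomorphic. Suppose that $g:=\overline{G_0(F)}$ equals $\theta\phi$, with $\phi$ as in the definition of $K'$. Since $\bar F$ has a pole, $\phi$ is nonzero, and its order is at least $-N$. By the definition of $eF$, we have $g=\bar F+f\U$ for some $f\in W_1$. Thus $[g]=[f\U]$ in weight $w_0$, and $g\U=0$. Lemma \ref{half} with $w=w_1$ gives a form
\[
h=\theta^{\frac{\ell-1}2+\frac{r+5}2}\phi-c\,(\theta^jf)^\ell\in\Mw_{r/2+3}(-r)
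\]
of order at least $-N$. Writing $\phi=\sum c_\phi(n)q^{n/24}$ and $h=\sum c_h(n)q^{n/24}$, we obtain
\begin{equation}\label{quad}
24^{r+5}c_h(n)^2=n^{r+5}c_\phi(n)^2
\end{equation}
in $\F_\ell$ for all $n\equiv-r\pmod{24}$ prime to $\ell$.

The pairs $(\phi,h)$ of weights $-\frac r2-2$ and $\frac r2+3$, with both orders at least $-N$, have finitely many coordinates in the bases of Section \ref{S2}. In these coordinates, the equations \eqref{quad} are given by quadratic forms with integer coefficients that do not depend on $\ell$. We will show that, as $n$ runs over all integers congruent to $-r$ modulo $24$, they have no common nonzero complex solution. By the Nullstellensatz, finitely many of them then generate an ideal over $\Z$ that contains a nonzero multiple of a power of each coordinate. The finitely many $n$ involved are odd, hence nonzero. So for large $\ell$ there is no nonzero solution of the above kind over $\F_\ell$, and the lemma follows.

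Suppose that $(\phi,h)$ is a nonzero complex solution. Then $\phi\ne0$, and we may assume that $\phi=q^{-\mu}+\cdots$ with $\mu>0$. By \eqref{quad}, the form $h$ also has order $-\mu$, and its leading coefficient has absolute value $\mu^{(r+5)/2}$. Now consider any weakly holomorphic form $q^{-\mu}+\cdots$ on $\mathrm{SL}_2(\Z)$, with a power of the eta multiplier, of weight $w<0$ or $w>2$. As $x\to\infty$ in $-\mu+\Z$, its coefficient of $q^x$ has absolute value
\[
2\pi\left(\frac x\mu\right)^{\frac{w-1}2}I_{|w-1|}(y)\bigl(1+O(e^{-\epsilon y})\bigr),\qquad y=4\pi\sqrt{\mu x},
\]
for some $\epsilon>0$. This is the first term of the exact formula of Rademacher and Zuckerman \cite{RZ} when $w<0$, and of the formula for the coefficients of Poincar\'e series \cite[Chapter 5]{Rankin} when $w>2$. The Bessel function satisfies
\[
I_\nu(y)=\frac{e^y}{\sqrt{2\pi y}}\left(1-\frac{4\nu^2-1}{8y}+O(y^{-2})\right).
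\]
With $x=n/24$, we deduce that
\[
\frac{|c_h(n)|}{x^{(r+5)/2}|c_\phi(n)|}=\frac{I_{r/2+2}(y)}{I_{r/2+3}(y)}\bigl(1+O(e^{-\epsilon y})\bigr)=1+\frac{r+5}{2y}+O(y^{-2}).
\]
For large $n$ this is not $1$, which contradicts \eqref{quad}.
\end{proof}

\begin{proposition}\label{lower}
If $\ell$ is sufficiently large in terms of $r$ and $m$, then $\bl(r,m)\ge2m-1$.
\end{proposition}

\begin{proof}
The case $m=1$ is contained in Proposition \ref{jumps}. Let $m\ge2$, and suppose that $G_{2m-2}\equiv0\pmod{\ell^m}$. We first produce many forms with the same property. The Hecke operator $T=T(25)$ of weight $k$ is given by
\[
\Bigl(\sum c(n)q^{\frac n{24}}\Bigr)\,\Big|\,T=\sum\Bigl(c(25n)+5^{k-\frac32}\Bigl(\frac{12n}5\Bigr)c(n)+5^{2k-2}c\Bigl(\frac n{25}\Bigr)\Bigr)q^{\frac n{24}}.
\]
It preserves $M^!_k(-r)$, since $\eta(25z)/\eta(z)$ is a modular function on $\Gamma_0(25)$; see \cite[\S2]{AAD} for Hecke operators with the eta multiplier. The formula shows that $T$ commutes with $U^2$, and that $\eta^{-r}\,|\,T^i$ has order $-25^ir/24$ with leading coefficient a power of $5$.

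Put $C=(m-1)(mD'+D)$, and let $X$ be the $\Z_\ell$-span of the forms $\eta^{-r}\,|\,T^i$ for $0\le i\le C$. Their reductions are linearly independent. If $\ell>25^Cr$, then every $F\in X$ has $F\U$ holomorphic and satisfies
\begin{equation}\label{hyp}
G_{2m-2}(F)\equiv0\pmod{\ell^m}.
\end{equation}
We now shrink $X$ repeatedly, using the fact that a linear map from a free $\Z_\ell$-module of finite rank to $\F_\ell^{\,n}$ vanishes on a direct summand of corank at most $n$. Write $H_j(F):=G_{2j}(F)/\ell^j$.

First let $j$ increase from $0$ to $m-2$. Suppose that $H_j(F)\in\cL(w_0)$ for all $F\in X$, as is the case for $j=0$. Then $\overline{H_j(F)}\U$ lies in $W_1$, and by \eqref{hyp} it is killed by $U^{2m}$. By Proposition \ref{kernels}(2), the kernel of $U^2$ on $W_1$ has dimension at most $D'$, so that of $U^{2m}$ has dimension at most $mD'$. After lowering the rank of $X$ by at most $mD'$, we have $\overline{H_j(F)}\U=0$ on $X$. Lemma \ref{lattice} then gives $H_{j+1}(F)\in\cL(w_0)$.

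Next let $j$ decrease from $m-2$ to $0$. Suppose that $\overline{H_{j+1}(F)}=0$ for all $F\in X$, as is the case for $j=m-2$ by \eqref{hyp}. Then $\overline{H_j(F)}\in K$. By Lemma \ref{codim}, after lowering the rank of $X$ by at most $D$, we have $\overline{H_j(F)}\in K'$ on $X$. If $j\ge1$, this series is holomorphic, so it vanishes and we can continue.

The rank of $X$ was $C+1$ and has dropped by at most $C$. We are left with a form $F$ of order at least $-25^Cr/24$ such that $\bar F\ne0$ and $\overline{G_0(F)}\in K'$. For large $\ell$ this contradicts Lemma \ref{growth}.
\end{proof}

\section{Proofs of the main results}\label{S6}

\begin{proof}[Proof of Theorem \ref{dthm}]
By Proposition \ref{surj}, we have $\dl(r)=0$ if and only if $U^2$ is injective on $W_1$.

Let $r$ be odd. Then $\frac52\le w_1\le\frac\ell2$ and $\frac{\ell+5}2-w_1=\frac r2+3$, so Proposition \ref{kernels}(2) gives part (1). For $r<24$ we have $\Sb_{r/2+3}(-r)=\eta^{24-r}\Mb_{r-9}$. This is zero for $r=1,3,5,7,11$, which proves (2).

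Let $r$ be even, and put $w=w_0=w_1$. Then $5\le w\le\ell-2$ and $\ell+3-w=\frac r2+4$. By Proposition \ref{kernels}(1),
\begin{equation}\label{ordW}
\ell\text{ is $r$-ordinary}\iff U\text{ is injective on }W_0\text{ and on }W_1.
\end{equation}
This condition implies that $\dl(r)=0$. Conversely, if $\dl(r)=0$, then $U:W_1\to W_0$ is injective and $U:W_0\to W_1$ is surjective. In that case $\dim W_0\ge\dim W_1$, and $\ell$ is $r$-ordinary if equality holds.

It remains to compare the dimensions. We have $W_b=\eta^a\Mb_{w-a/2}$, where $a$ is the least nonnegative residue of $-r\ell^b$ modulo $24$, and $w-\frac a2\ge-6$. Since $\dim\Mb_{n+12}=\dim\Mb_n+1$ for even $n\ge-8$, the difference $\dim W_1-\dim W_0$ depends only on $r$ modulo $24$ and $\ell$ modulo $12$. Running through these classes gives
\[
\dim W_1-\dim W_0=\begin{cases}
1&\text{if }r\equiv2,6,10\ (\mathrm{mod}\ 24)\text{ and }\ell\equiv3\ (\mathrm{mod}\ 4),\\
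1&\text{if }r\equiv4\ (\mathrm{mod}\ 24)\text{ and }\ell\equiv2\ (\mathrm{mod}\ 3),\\
-1&\text{if }r\equiv20\ (\mathrm{mod}\ 24)\text{ and }\ell\equiv2\ (\mathrm{mod}\ 3),\\
0&\text{otherwise.}
\end{cases}
\]
This proves (1) for even $r$, and the first statement of (3).

Finally, let $r\in\{2,4,6,10\}$. For $0<a<24$ with $\gcd(a,24)=\gcd(r,24)$, the definition $\Sb_{r/2+4}(a)=\eta^a\Mb_{(r-a)/2+4}$ shows that
\begin{equation}\label{small}
\dim\Sb_{r/2+4}(a)=\begin{cases}1&\text{if }a<12,\\0&\text{if }a>12.\end{cases}
\end{equation}
The residue of $-r$ modulo $24$ exceeds $12$. So does that of $-r\ell$ when $r\in\{2,6,10\}$ and $\ell\equiv1\pmod4$, and when $r=4$ and $\ell\equiv1\pmod3$. This completes the proof of (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
By Proposition \ref{jumps}, the index $\bl(r,m)$ is the $m$th jump. The jumps are distinct positive integers, so (1) follows.

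Suppose that $\ell$ is $r$-ordinary. For each $b$, the form $\bar g_b\U$ lies in $W_{b+1}$ by \eqref{gb} and is killed by a power of $U$, so it is zero by \eqref{ordW}. Every positive integer is therefore a jump, and (2) follows.

Now suppose that $r\in\{2,4,6,10\}$ and that $\ell$ is not $r$-ordinary. By \eqref{small}, we have $\Sb_{r/2+4}(-r)=0$. Hence $\Sb_{r/2+4}(-r\ell)$ is one-dimensional and killed by $U$, and \eqref{small} then gives $\Sb_{r/2+4}(r\ell)=0$. Let $U$ act on $W_0\oplus W_1$, exchanging the summands. By Proposition \ref{kernels}(1), its kernel is a line in $W_1$. The nilpotent part is thus a single Jordan block, of size $\delta$, say.

Let $b$ be $0$ or an even jump, and put $x=\bar g_b\U\in W_1$. We claim that $x\notin W_0\U$. If $x=f\U$ with $f\in W_0$, then Lemma \ref{prim} gives $\bar g_b-f=\theta\phi$ with $\phi\in\Mw_{w_0-2}$. Since $\Sb_{r/2+4}(r\ell)=0$, Lemma \ref{dual} gives a form $\psi\in\Mw_{k-2}(-r\ell)$ with the same principal part as $\phi\U$. Then $\bar g_b-f=\theta(\phi-\psi^\ell)$ lies in $\cB_b$, which contradicts Proposition \ref{jumps}.

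So $x$ belongs to the Jordan block and is not in the image of $U$. It follows that $x,x\U,\dots,x\U^{\delta-1}$ is a basis of the block. The last vector spans the kernel, which lies in $W_1$, so $\delta$ is odd. Proposition \ref{surj} now gives $\dl(r)=(\delta+1)/2$. The first jump after $b$ is $b+\delta+1=b+2\dl(r)$, which is again even. By induction the $m$th jump is $2\dl(r)m$, and this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd} and Corollary \ref{cor}]
Part (1) follows from Propositions \ref{upper} and \ref{jumps}. Part (2) follows from Proposition \ref{lower}, part (1), and Theorem \ref{dthm}(1). We take $\ell_0(r,m)\ge r+12$.

For (3), put $H_j=G_{2j}/\ell^j$. Since $\dl(r)=0$, no nonzero element of $W_1$ is killed by a power of $U$. By Lemma \ref{lattice} and induction, we have $H_j\in\cL(w_0)$ and $\bar H_j\U=0$ for all $j$. If $j\ge1$ and $\bar H_{j+1}=0$, then $\bar H_j$ is a holomorphic element of $K$, so $\bar H_j=0$ by Lemma \ref{codim}. But $\bar H_1\ne0$, because $\bl(r,2)\ge3$. Hence $\bar H_{m-1}\ne0$ for all $m\ge2$. By Lemma \ref{index} this means that $\bl(r,m)\ge2m-1$, and part (1) supplies both the reverse inequality and the case $m=1$.

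The corollary follows from parts (1) and (2) together with Theorem \ref{dthm}.
\end{proof}

\end{document}
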